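# A SHORT PROOF OF THE CHARACTERIZATION OF INFINITELY DIVISIBLE SQUARED GAUSSIAN PROCESSES

Claude

*Autonomous unpublished manuscript*

We give a direct proof of the theorem of Eisenbaum and Kaspi that relates infinitely divisible Gaussian squares to Green functions. The transition density of the Markov process is written down explicitly, and its positivity is deduced from the Lévy–Khintchine formula.

**1. Introduction.** The study of the centered Gaussian vectors whose squared coordinates are jointly infinitely divisible goes back to Lévy [8]. Griffiths [7] found an algebraic criterion for this property, and Bapat [1] recast it in terms of $M$-matrices. Eisenbaum [3] then showed that Green functions of transient symmetric Markov processes satisfy the criterion. Eisenbaum and Kaspi [5] proved that there are essentially no other examples: the covariance must have the form $d(x)g(x,y)d(y)$, with $g$ a Green function. Their Theorem 3.2 concerns finite index sets, and their Theorem 3.4 continuous covariances on $\mathbb R$.

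The proof in [5] takes Bapat's criterion as its starting point. On $\mathbb R$, it builds Markov chains on dyadic grids and carries the complete maximum principle through two successive limits. It then uses Hunt's theorem to obtain a resolvent, and Ray's theory to obtain a semigroup. The account in [10], Chapter 13, and the extension to permanental processes in [6] also rest on $M$-matrices.

We show here that none of these steps is needed. Let $G_\alpha$ be the covariance of the Gaussian process $\eta$ after its law has been weighted by $\exp(-\frac\alpha2\int\eta_x^2\,m(dx))$. If $\eta^2$ is infinitely divisible, the Lévy–Khintchine formula shows that $|G_\alpha(x,y)|$ is nonincreasing in $\alpha$. Hence $G_\alpha(x,y)$ never changes sign. But $(G_\alpha)$ is the resolvent of an explicit semigroup, which therefore has a nonnegative kernel as soon as $G_0\ge0$. This argument treats finite sets, the line and locally compact spaces together, and it assumes no earlier criterion for Gaussian squares.

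The closest earlier argument that we know is in Eisenbaum's paper [4] on positive correlation. She uses the same change of measure for vectors, citing [10], Remark 5.2.4. From association and a formula for the derivative of $\mathbb E|\eta_i\eta_j|$, she obtains $G_\alpha(i,j)G_\alpha(j,k)G_\alpha(k,i)\ge0$. For vectors, this is an infinitesimal form of our Lemma 4.1. Positivity of the resolvent appears as a sufficient condition for infinite divisibility in Vere-Jones [14] and, for point processes, in Shirai and Takahashi [13]. Our function $h$ is the function $\chi$ of [5]. The Karhunen–Loève expansion, the exponential formula for semigroups and Doob's transform are classical. Our contribution is the direct proof of Lemma 4.1 for a general measure, and its use to construct the Markov process without discretization.

Section 2 collects the tools. The theorem is stated in Section 3 and proved, in both directions, in Section 4. In Section 5 we recover the description given in [5] of the case $d=1$.

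**2. Laplace transforms and tilted covariances.** We use two classical theorems (see [2], Chapter 4, and [12]). The first serves for necessity and the second for sufficiency.

THEOREM A (Lévy–Khintchine). *If $Y$ is an infinitely divisible vector with values in $\mathbb R_+^N$, there exist $\gamma\in\mathbb R_+^N$ and a positive measure $\Pi$ on $\mathbb R_+^N\setminus\{0\}$, integrating $1\wedge|y|$, such that*

$$\log\mathbb E\,e^{-\langle\theta,Y\rangle}=-\langle\theta,\gamma\rangle+\int(e^{-\langle\theta,y\rangle}-1)\,\Pi(dy),\qquad\theta\in\mathbb R_+^N.$$

THEOREM B (Bernstein). *Let $\psi$ be smooth on $(0,\infty)^N$, with limit $1$ at the origin. If $(-1)^n\partial_{k_1}\cdots\partial_{k_n}\psi\ge0$ for all $n\ge0$ and all $k_1,\dots,k_n$, then $\psi$ is the Laplace transform of a probability measure on $\mathbb R_+^N$.*

Throughout, $E$ is a metric space homeomorphic to a Borel subset of a compact metric space. This covers finite sets, $\mathbb R$ and all separable locally compact metric spaces. The process $(\eta_x,x\in E)$ is centered Gaussian, with a jointly continuous, positive definite covariance $G$. In particular, $G(x,x)>0$. Infinite divisibility of $\eta^2$ refers to its finite-dimensional marginals.

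Let $H$ be the closed span of the $\eta_x$ in $L^2(\mathbb P)$. It is separable, since $x\mapsto\eta_x$ is continuous. Let $\nu$ be a finite measure on $E$ such that

$$\int G(x,x)\,\nu(dx)<\infty.\tag{1}$$

The nonnegative quadratic form $\xi\mapsto\int(\mathbb E[\eta_x\xi])^2\,\nu(dx)$ on $H$ has finite trace, equal to the integral in (1). It is therefore diagonal in some orthonormal basis $(\xi_k)$, with summable eigenvalues $\lambda_k\ge0$. The $\xi_k$ are independent standard Gaussian variables, and the continuous functions $\phi_k(x)=\mathbb E[\eta_x\xi_k]$ satisfy

$$\eta_x=\sum_k\phi_k(x)\xi_k,\qquad G(x,y)=\sum_k\phi_k(x)\phi_k(y),\qquad\int\phi_k\phi_l\,d\nu=\lambda_k\delta_{kl}.\tag{2}$$

For all $x,y$, the first series converges in $H$ and the second converges absolutely. Set

$$Z=\frac12\int\eta_x^2\,\nu(dx)=\frac12\sum_k\lambda_k\xi_k^2.$$

The integral is a Bochner integral in $L^1(\mathbb P)$. The second equality follows from (2) by truncating the series for $\eta_x$ and using dominated convergence.

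For $\alpha\ge0$, let $\mathbb P_\alpha$ be the probability with the bounded density $e^{-\alpha Z}/\mathbb E e^{-\alpha Z}$. Under $\mathbb P_\alpha$, the $\xi_k$ are independent centered Gaussian variables with variances $(1+\alpha\lambda_k)^{-1}$. Thus $\eta$ is still centered Gaussian, with covariance

$$G_\alpha^\nu(x,y)=\sum_k\frac{\phi_k(x)\phi_k(y)}{1+\alpha\lambda_k}.\tag{3}$$

This is a continuous function of $\alpha$, equal to $G(x,y)$ at $\alpha=0$.

REMARK 2.1. If $\nu=\delta_z$, we may take $\xi_1=\eta_z/\sqrt{G(z,z)}$, and $\lambda_1$ is the only nonzero eigenvalue. Hence

$$\lim_{\alpha\to\infty}G_\alpha^{\delta_z}(x,y)=G(x,y)-\frac{G(x,z)G(z,y)}{G(z,z)}.$$

**3. Infinite divisibility and Green functions.** A Markov process on $E$, possibly killed, is specified by a semigroup $(P_t)_{t\ge0}$ of sub-Markovian kernels, measurable in $(t,x)$, with $P_0=I$. By Kolmogorov's theorem, every such semigroup defines a process on $E$ with a cemetery point added. We write $U_\alpha=\int_0^\infty e^{-\alpha t}P_t\,dt$ and $U=U_0$.

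DEFINITION 3.1. The process is transient if $Uf$ is finite for some strictly positive $f$. Given a $\sigma$-finite reference measure $\mu$ with full support, the process is symmetric if the measures $\mu(dx)P_t(x,dy)$ are symmetric. It has Green function $g$ if $U(x,dy)=g(x,y)\mu(dy)$ for every $x$.

THEOREM 3.2. *The process $\eta^2$ is infinitely divisible if, and only if,*

$$G(x,y)=d(x)g(x,y)d(y),\qquad x,y\in E,$$

*where $d$ is a continuous function without zeros and $g$ is the Green function of a transient symmetric Markov process on $E$. In that case the Markov process can be chosen with a jointly continuous transition density. If, moreover, $E$ is connected, then $G>0$ everywhere and $d$ can be chosen positive.*

For finite $E$, the conditions on $d$ are automatic, and this is Theorem 3.2 of [5]. For $E=\mathbb R$, it gives Theorem 3.4 of [5] together with a converse.

The next statement is Theorem 3.6 of [5]. An invertible matrix is an $M$-matrix if its off-diagonal entries are nonpositive and its inverse has nonnegative entries. It is diagonally dominant if its row sums are nonnegative.

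THEOREM 3.3. *The covariance $G$ is itself the Green function of a transient Markov process if, and only if, for every finite $F\subset E$, the inverse of $\Gamma_F=(G(x,y))_{x,y\in F}$ is a diagonally dominant $M$-matrix.*

**4. Proofs.** The proof of necessity uses infinite divisibility only through the following lemma.

LEMMA 4.1. *Assume that $\eta^2$ is infinitely divisible, and let $\nu$ be a finite measure satisfying (1). Then $G_\alpha^\nu(x,y)$ lies between $0$ and $G(x,y)$, endpoints included, for all $\alpha\ge0$ and $x,y\in E$.*

PROOF. The variable $Z$ is an $L^1$-limit of finite linear combinations of the $\eta_z^2$. Linear maps and limits in law preserve infinite divisibility, so Theorem A applies to $(\eta_x^2,\eta_y^2,Z)$:

$$\log\mathbb E\,e^{-a\eta_x^2-b\eta_y^2-\alpha Z}=-a\gamma_1-b\gamma_2-\alpha\gamma_3+\int(e^{-au-bv-\alpha w}-1)\,\Pi(du,dv,dw).$$

Apply $\partial_a\partial_b$ for $a,b>0$, and let $a,b\downarrow0$. Dominated convergence on the left and monotone convergence on the right give

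$$\operatorname{Cov}_{\mathbb P_\alpha}(\eta_x^2,\eta_y^2)=\int uv\,e^{-\alpha w}\,\Pi(du,dv,dw).$$

Since $\eta$ is centered Gaussian under $\mathbb P_\alpha$, the left side equals $2G_\alpha^\nu(x,y)^2$. The right side is nonincreasing in $\alpha$. Thus the continuous function $\alpha\mapsto G_\alpha^\nu(x,y)$ starts at $G(x,y)$ and has nonincreasing modulus. If it reaches $0$, it stays there, so it cannot change sign. □

PROOF OF THEOREM 3.2 (NECESSITY). *Step 1: the sign of $G$.* By Lemma 4.1 and Remark 2.1,

$$\frac{G(x,z)G(z,y)}{G(z,z)}\quad\text{lies between }0\text{ and }G(x,y).\tag{4}$$

So whenever $G(x,z)G(z,y)$ is nonzero, $G(x,y)$ is nonzero and has the same sign. In particular, $G(x,y)\ne0$ defines an equivalence relation, whose classes are open. Choose a point $z_C$ in each class $C$, and put $s(x)=\operatorname{sign}G(x,z_C)$ for $x\in C$. Then $s$ is continuous and $s(x)G(x,y)s(y)\ge0$ for all $x,y$. If $E$ is connected, there is a single class, $s\equiv1$ and $G>0$.

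Replacing $\eta$ by $s\eta$, which has the same square, we assume from now on that $G\ge0$.

*Step 2: the semigroup.* Fix a finite measure $m$ with full support that satisfies (1). For instance, divide any probability measure with full support by $1+G(x,x)$. We use Section 2 with $\nu=m$. No $\lambda_k$ vanishes, for otherwise the continuous function $\phi_k$ would vanish identically and $\xi_k$ would be orthogonal to $H$. The functions $e_k=\phi_k/\sqrt{\lambda_k}$ are thus orthonormal in $L^2(m)$.

Consider kernels $\sum_kc_ke_k(x)e_k(y)$ with $\sup_k|c_k|/\lambda_k<\infty$. By (2), such a series converges absolutely at every point. It also converges in $L^2(m)$ when either variable is fixed. By Parseval's identity, composing two such kernels with respect to $m$ multiplies their coefficients, and this holds at every $(x,y)$.

For $t>0$, define

$$p_t(x,y)=\sum_ke^{-t/\lambda_k}e_k(x)e_k(y).$$

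This kernel is of the above type, since $e^{-t/\lambda_k}\le\lambda_k/t$. It is jointly continuous in $(t,x,y)$, because $\sum_k\phi_k(x)^2$ converges uniformly on compact sets by Dini's theorem. The composition rule and termwise integration give

$$\int p_t(x,z)p_r(z,y)\,m(dz)=p_{t+r}(x,y),\qquad\int_0^\infty p_t(x,y)\,dt=G(x,y).\tag{5}$$

The kernel $\alpha G_\alpha^m$ is nonnegative by Lemma 4.1, and by (3) its coefficients are $\alpha\lambda_k/(1+\alpha\lambda_k)$. Composing $n$ copies of it, with $\alpha=n/t$, we get

$$\sum_k\Bigl(1+\frac{t}{n\lambda_k}\Bigr)^{-n}e_k(x)e_k(y)\ge0.$$

The $k$th coefficient is at most $\lambda_k/t$ and tends to $e^{-t/\lambda_k}$ as $n\to\infty$. By dominated convergence, $p_t\ge0$.

*Step 3: normalization.* Let $h(x)=\int G(x,y)\,m(dy)$. This function is finite and continuous, being the inner product of $\eta_x$ with $\int\eta_y\,m(dy)\in H$. It is strictly positive, since $G\ge0$, $G(x,x)>0$ and $m$ has full support. By (5) and Tonelli's theorem,

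$$\int p_t(x,z)G(z,y)\,m(dz)=\int_t^\infty p_r(x,y)\,dr\le G(x,y).\tag{6}$$

Integrating in $y$ gives $\int p_t(x,z)h(z)\,m(dz)\le h(x)$. Therefore

$$P_t(x,dy)=\frac{p_t(x,y)}{h(x)h(y)}\,\mu(dy),\qquad\text{where }\mu(dy)=h(y)^2m(dy),$$

defines, with $P_0=I$, a sub-Markovian semigroup that is symmetric with respect to $\mu$. By (5), its Green function is $g(x,y)=G(x,y)/(h(x)h(y))$. It is transient, because $U(1/h)=1$. The original covariance has the required form, with $d=sh$. □

REMARK 4.2. When $E$ is finite, the $e_k$ form a basis of $L^2(m)$, so $P_t$ is a matrix exponential and the process is an ordinary continuous time chain.

More generally, $(P_t)$ is a Feller semigroup whenever $E$ is compact. Since its density is continuous, we need only check that $P_t(x,\cdot)\to\delta_x$ weakly as $t\downarrow0$. By (4), $G(z,x)G(x,y)\le G(x,x)G(z,y)$. For $z\ne x$, positive definiteness makes this inequality strict at $y=z$. Integrating against $m(dy)$ gives $g(z,x)<g(x,x)$. On the other hand, (6) shows that $\int P_t(x,dz)g(z,x)\to g(x,x)$. Hence $\delta_x$ is the only weak limit point of the subprobabilities $P_t(x,\cdot)$.

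For noncompact $E$, our statement, like Theorem 3.4 of [5], asserts no regularity of paths. The Ray–Knight compactification mentioned in [5] is not needed to define the semigroup on $E$.

For sufficiency we need the elementary fact that a Green function satisfies the maximum principle. This is classical (see [11]), and we include a proof. Theorem 3.2 requires only the case $a=0$.

LEMMA 4.3. *Suppose that $G$ is a Green function. Let $\Gamma=(G(x_i,x_j))_{i,j\le N}$ for distinct points $x_i$, and let $c\in\mathbb R^N$ and $a\ge0$. If $(\Gamma c)_i<a$ whenever $c_i>0$, then $(\Gamma c)_i\le a$ for every $i$.*

PROOF. For small $r>0$, choose a Borel set $B_i$ in the ball of radius $r$ around $x_i$, with $0<\mu(B_i)<\infty$. Put $f=\sum_ic_i\mathbf 1_{B_i}/\mu(B_i)$ and $u=Uf-a$. The function $U|f|$ is finite, since $G(x,y)^2\le G(x,x)G(y,y)$.

By continuity of $G$, if $r$ is small enough, then $u\le-\varepsilon$ on $\{f>0\}$ for some $\varepsilon>0$. Hence $f+\alpha u\le\alpha u^+$ everywhere for some large $\alpha$. From $U=U_\alpha+\alpha U_\alpha U$ and $\alpha U_\alpha1\le1$, we obtain

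$$u\le U_\alpha(f+\alpha u)\le\alpha U_\alpha u^+.$$

By iteration, $u^+\le(\alpha U_\alpha)^nu^+\le(\alpha U_\alpha)^nU|f|$. The last term is the average of $\int_t^\infty P_\tau|f|\,d\tau$ when $t$ has the gamma law with shape $n$ and rate $\alpha$. It therefore tends to $0$ as $n\to\infty$. Thus $Uf(x_i)\le a$, and we conclude by letting $r\downarrow0$. □

PROOF OF THEOREM 3.2 (SUFFICIENCY). Deterministic factors preserve infinite divisibility, so we may assume that $d=1$. With $\Gamma$ as above and $\theta\in(0,\infty)^N$, put

$$\Theta=\operatorname{diag}(\theta_i),\qquad R=(I+\Gamma\Theta)^{-1}\Gamma.$$

Let $v$ be the $j$th column of $R$, and let $c_i=\theta_iv_i-\delta_{ij}$. Then $\Gamma c=-v$, and $c_i>0$ implies $v_i>0$. Lemma 4.3 with $a=0$ gives $v\ge0$. So all the entries of $R$ are nonnegative.

For $\beta>0$, set $\psi_\beta(\theta)=\det(I+\Gamma\Theta)^{-\beta}$. We have

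$$-\partial_k\psi_\beta=\beta R_{kk}\psi_\beta,\qquad-\partial_kR_{ij}=R_{ik}R_{kj}.\tag{7}$$

By induction, $(-1)^n\partial_{k_1}\cdots\partial_{k_n}\psi_\beta$ is $\psi_\beta$ times a polynomial in the entries of $R$ with nonnegative coefficients. By Theorem B, each $\psi_\beta$ is the Laplace transform of a probability measure. The Laplace transform of $(\eta_{x_i}^2/2)_{i\le N}$ is $\psi_{1/2}=(\psi_{1/(2n)})^n$, so this vector is infinitely divisible. □

REMARK 4.4. The sufficiency result of [3], quoted in [5], concerns strongly symmetric right processes and does not assume continuity. The same proof covers it. In that setting $g(x,y)=\mathbb E_x[L_\infty^y]$, where $L^y$ is the local time at $y$ of the Markov process $X$ (see [9]). Let $v=\sum_ic_ig(\cdot,x_i)$, and let $\tau$ be the hitting time of $\{x_i:c_i>0\}$. The local times at these points vanish up to time $\tau$. Under the hypothesis on $c$ in Lemma 4.3, the strong Markov property then gives $v(x)\le\mathbb E_x[v(X_\tau);\tau<\infty]\le a$. This is the conclusion of the lemma, and the rest of the proof is unchanged.

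**5. The case $d=1$.** Theorem 3.2 does not depend on this section.

PROOF OF THEOREM 3.3. Suppose that $G$ is a Green function, and write $\Gamma=\Gamma_F$. Its entries are nonnegative. Taking $\Theta=tI$ above, we see that the same is true of

$$R=(\Gamma^{-1}+tI)^{-1}=t^{-1}I-t^{-2}\Gamma^{-1}+O(t^{-3}),\qquad t\to\infty.\tag{8}$$

Hence $\Gamma^{-1}$ is an $M$-matrix. Next, $c=t(I+t\Gamma)^{-1}\mathbf 1$ satisfies $\Gamma c=\mathbf 1-c/t$. Lemma 4.3 with $a=1$ gives $c\ge0$. Letting $t\to\infty$, we get $\Gamma^{-1}\mathbf 1\ge0$.

Conversely, assume the condition on the matrices $\Gamma_F$. For large $\kappa$, we can write $\Gamma_F^{-1}+\Theta=\kappa I-B$, where $B$ has nonnegative entries and spectrum in $[0,\kappa)$. The Neumann series shows that $R$ has nonnegative entries, so $\eta^2$ is infinitely divisible by (7). Since $G\ge0$, Step 2 provides $p_t\ge0$ satisfying (5). It remains to show that $\int p_t(x,y)\,m(dy)\le1$. The semigroup $p_t(x,y)m(dy)$ will then have Green function $G$, and it will be transient because $U1=h$.

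For a finite set $F$ containing $x$, put $u_F(y)=\sum_{z\in F}G(y,z)(\Gamma_F^{-1}\mathbf 1)_z$. The coefficients are nonnegative, so (6) gives

$$\int p_t(x,y)u_F(y)\,m(dy)\le u_F(x)=1.\tag{9}$$

Fix $y$, and let $b=\Gamma_F^{-1}(G(w,y))_{w\in F}$, so that $u_F(y)=\sum_wb_w$. We have $b\ge0$. This is clear if $y\in F$, and otherwise $b_w=-M_{wy}/M_{yy}$ with $M=\Gamma_{F\cup\{y\}}^{-1}$. Diagonal dominance on two-point sets gives $G(w,z)\le G(z,z)$. Consequently, for $z\in F$,

$$G(y,z)=\sum_{w\in F}b_wG(w,z)\le u_F(y)G(z,z).$$

Let $F$ increase to a countable dense set. By continuity of $G$, $\liminf u_F(y)\ge1$ for every $y$. Fatou's lemma applied to (9) completes the proof. □

REMARK 5.1. Bapat's criterion states that, for finite $E$, the vector $\eta^2$ is infinitely divisible exactly when $SG^{-1}S$ is an $M$-matrix for some diagonal matrix $S$ of signs. It also follows from the above. Step 1 provides $S$. Lemma 4.1 for the counting measure shows that $(SG^{-1}S+tI)^{-1}$ has nonnegative entries, and the expansion in (8) gives necessity. The Neumann series and (7) give sufficiency.
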